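\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the longtime asymptotics of the planar parabolic Anderson model with white-noise potential}
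\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the renormalised solution of $\partial_t u=\frac12\Delta u+\xi u$ on $\R^2$, started from $\delta_0$, where $\xi$ is a spatial white noise. K\"onig, Perkowski and van Zuijlen showed that its total mass, its supremum and its minimum over a growing box all behave almost surely like $\exp((\chi+o(1))\,t\log t)$. We give a short proof of this theorem, including the identification of $\chi$, and obtain two-sided bounds on $u(t,x)$ for all $x\in\R^2$. The renormalisation is dealt with once, by constructing an almost constant solution of $(\frac12\Delta+\xi)\varphi=0$ on a small disc. The rest follows from the classical inequalities of Borell, Ladyzhenskaya and Moser.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper gives a new proof of the main theorem of K\"onig, Perkowski and van Zuijlen \cite{KPvZ}. Section~\ref{sec:model} fixes the model and Section~\ref{sec:strategy} explains the method. The results are stated in Section~\ref{sec:results} and compared with the literature in Section~\ref{sec:remarks}.

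\subsection{The model and its solution}\label{sec:model}

The \emph{parabolic Anderson model (PAM)} is the formal equation
\begin{equation}\label{eq:PAM}
\partial_t u=\tfrac12\Delta u+\xi u\quad\text{on }(0,\infty)\times\R^2,\qquad u(0,\cdot)=\delta_0 ,
\end{equation}
with $\xi$ a Gaussian white noise on $\R^2$. It is given a meaning by renormalisation. This was done on the torus by Hairer \cite{Ha14} and by Gubinelli, Imkeller and Perkowski \cite{GIP15}, and on the plane by Hairer and Labb\'e \cite{HL15}.

Let $\psi\ge0$ be smooth and even, with integral one and compact support in the open unit disc. For $\eps\in(0,1]$ put $\psi_\eps=\eps^{-2}\psi(\cdot/\eps)$ and
\[
\xi_\eps=\psi_\eps*\xi,\qquad c_\eps=\tfrac1\pi\log\tfrac1\eps+O(1),\qquad V=\xi_\eps-c_\eps .
\]
The coefficient $\frac1\pi$ is the one that belongs to $\frac12\Delta$; see \cite[Section~2.3]{KPvZ}. The potential $V$ is smooth and almost surely grows at most linearly. Hence the Feynman--Kac formula defines the heat kernel $p_t(x,y)$ of $\frac12\Delta+V$. It is positive and symmetric, it is a smooth solution of
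\begin{equation}\label{eq:heat}
\partial_t w=\tfrac12\Delta w+Vw
\end{equation}
in each space variable, and it is the increasing limit of the Dirichlet heat kernels of growing discs. We suppress the dependence of $V$ and $p$ on $\eps$.

The solution $u$ of \eqref{eq:PAM} is the limit of $u_\eps(t,x)=p_t(0,x)$ as $\eps\downarrow0$. We use only that $u$ is continuous on $(0,\infty)\times\R^2$ and that
\begin{equation}\label{eq:conv}
\int u_\eps(t,x)f(x)\dd x\;\xrightarrow{\ \eps\downarrow0\ }\;\int u(t,x)f(x)\dd x\quad\text{in probability},\qquad t>0,\ f\in C_c^\infty(\R^2).
\end{equation}
By symmetry, the left-hand side is the value at the origin of the solution of \eqref{eq:heat} with initial condition $f$, so this is the convergence of \cite[Theorem~4.1]{HL15}. The \emph{total mass} is $U(t)=\int_{\R^2}u(t,x)\dd x$.

\subsection{Aim and strategy}\label{sec:strategy}

The expected mechanism is the same as for smooth potentials \cite{GKM00}. By time $t$ the solution reaches sites at distance about $t$. Among these there is a small island with principal eigenvalue about $\chi\log t$, and this island determines the growth. A proof therefore needs the tail of a local eigenvalue, and it needs a way to compare values of the solution at different sites.

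We obtain both from one fact. On a small disc, with high probability and uniformly in $\eps$, the equation $(\frac12\Delta+V)\varphi=0$ has a solution $\varphi$ close to $1$. Writing $w=\varphi v$ removes the potential from \eqref{eq:heat}:
\begin{equation}\label{eq:conj}
\varphi^2\,\partial_t v=\tfrac12\dv(\varphi^2\nabla v).
\end{equation}
Moser's Harnack inequality applies to \eqref{eq:conj}, and it needs no bound on $\nabla\varphi$. This gives the comparison between sites. Next, $\varphi\approx1$ means that a typical realisation of $\frac12\Delta+V$ on the disc obeys Ladyzhenskaya's inequality with nearly the same constant as $\frac12\Delta$. By Borell's inequality, an atypical realisation is a typical one plus an $L^2$ function of controlled norm. This gives the tail of the eigenvalue, with the sharp constant.

All estimates concern the smooth potential $V$. We let $\eps\downarrow0$ only in the last step.

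\subsection{Main results}\label{sec:results}

Let $\kappa\in(0,\infty)$ be the best constant in Ladyzhenskaya's inequality
\begin{equation}\label{eq:lady}
\|f\|_4^4\le\kappa\,\|\nabla f\|_2^2\,\|f\|_2^2,\qquad f\in C_c^\infty(\R^2).
\end{equation}
Optimising over the dilations $sf(s\,\cdot)$, $s>0$, shows that the constant of \cite{KPvZ} is
\[
\chi:=8\sup_{f\in C_c^\infty(\R^2),\ \|f\|_2=1}\big(\|f\|_4^2-\|\nabla f\|_2^2\big)=2\kappa .
\]
Write $Q_L=[-\frac L2,\frac L2]^2$. The following is \cite[Theorem~1.1]{KPvZ}, where it is stated for rational $t$ and $a<1$.

\begin{theorem}\label{thm:main}
Almost surely, as $t\to\infty$:
\begin{enumerate}
\item \textnormal{[Total mass]} $\log U(t)\sim\chi\,t\log t$.
\item \textnormal{[Minimum and supremum]} For every $a\in(0,1]$,
\[
\log\min_{x\in Q_{t^a}}u(t,x)\sim\log\sup_{x\in\R^2}u(t,x)\sim\chi\,t\log t .
\]
\end{enumerate}
\end{theorem}

We prove a stronger, pointwise statement.

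\begin{theorem}[Pointwise bounds]\label{thm:point}
For every $\eta>0$ there is a deterministic $K>0$ such that almost surely, for all sufficiently large $t$ and all $x\in\R^2$,
\begin{equation}\label{eq:point}
(\chi-\eta)\,t\log t-K\frac{|x|^2}t\;\le\;\log u(t,x)\;\le\;(\chi+\eta)\,t\log t-\frac{|x|^2}{64\,t}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} follows at once. Indeed, by \eqref{eq:point} both $U(t)$ and $\sup_xu(t,x)$ are at most $64\pi t\,e^{(\chi+\eta)t\log t}$. Both are at least $\min_{Q_{t^a}}u(t,\cdot)$, which is at least $e^{(\chi-\eta)t\log t-Kt}$. Now let $\eta\downarrow0$ along a sequence. The same argument allows any side length $o(t\sqrt{\log t})$ in place of $t^a$.

Theorem~\ref{thm:point} rests on three propositions. The first contains all the renormalisation, and the other two are deduced from it.

\begin{definition}
Let $\gamma>1$. An open disc $B$ is \emph{$\gamma$-good} if there is a $\varphi\in C^\infty(B)$ with
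\[
(\tfrac12\Delta+V)\varphi=0\quad\text{and}\quad\gamma^{-1}\le\varphi\le\gamma\qquad\text{on }B .
\]
\end{definition}

\begin{proposition}[Small discs are good]\label{prop:good}
For every $\gamma\in(1,2]$ there are $c,r_0\in(0,1]$ such that, for all $r\le r_0$, $\eps\in(0,1]$ and $z\in\R^2$, the disc $B(z,r)$ is $\gamma$-good with probability at least $1-e^{-c/r^2}$.
\end{proposition}

We denote the quadratic form of $\frac12\Delta+V$ and its principal Dirichlet eigenvalue on a disc $B$ by
\[
\cE(f)=\int\big(Vf^2-\tfrac12|\nabla f|^2\big),\qquad\lambda(B)=\sup\{\cE(f):f\in C_c^\infty(B),\ \|f\|_2=1\}.
\]

\begin{proposition}[Eigenvalue tails]\label{prop:tail}
For every $\gamma\in(1,2]$ there is an $r\in(0,1]$ such that the following holds for all discs $B$ of radius $r$.
\begin{enumerate}
\item For all $\ell>0$ and $\eps\in(0,1]$ we have $P(\lambda(B)>\ell)\le\exp(-\gamma^{-8}\ell/\kappa)$.
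\item For all sufficiently large $\ell$ and all $\eps\le\eps_0(\gamma,\ell)$ we have $P(\lambda(B)>\ell)\ge\exp(-\gamma^{12}\ell/\kappa)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Global Harnack inequality]\label{prop:harnack}
There is a $C>0$ such that, for all sufficiently large $T$ and all $\eps\in(0,1]$, the following holds with probability at least $1-C/T$. Every positive smooth solution $w$ of \eqref{eq:heat} on $(0,\infty)\times\R^2$ satisfies
\begin{equation}\label{eq:harnack}
w(s,x)\le w(s+\tau,y)\,\exp\Big(C\,\frac{|x-y|^2}\tau+C\tau\log(T+|x|+|y|)\Big)
\end{equation}
for all $s,\tau\ge1$ and $x,y\in\R^2$.
\end{proposition}

\subsection{Remarks on earlier work}\label{sec:remarks}

The proof in \cite{KPvZ} is the only one of Theorem~\ref{thm:main} that we know. It combines a paracontrolled theory on boxes, a Feynman--Kac formula for a diffusion with distributional drift, the heat kernel bounds of Perkowski and van Zuijlen \cite{PvZ}, and the eigenvalue asymptotics of Chouk and van Zuijlen \cite{CvZ21}. Ghosal and Yi \cite{GY} develop these tools in dimension three. None of them is used here.

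Several of our ideas have precedents. The exponential change of unknown in Section~\ref{sec:good} and the Wick square it produces are those of Hairer and Labb\'e \cite{HL15}. A second correction, similar to our Lemma~\ref{lem:det}, appears in \cite{KPvZ}. Matsuda and van Zuijlen \cite{MvZ} and Mouzard and Ouhabaz \cite{MO} apply the exponential transform to the quadratic form. Conjugation by a positive solution is classical. For the Anderson Hamiltonian on compact surfaces, the ground state is used in this way by Bailleul, Dang and Mouzard \cite{BDM}, who prove two-sided Gaussian bounds, and by Moench \cite{Moe}.

The exponential rate $1/\kappa$ in Proposition~\ref{prop:tail} is not new. It is due to \cite{CvZ21}, and Hsu and Labb\'e \cite{HsL} extend the result to dimension three. Both papers obtain it from large deviations for the enhanced noise. Our argument follows instead the pattern of the generalised Fernique theorem of Friz and Oberhauser \cite{FO10}, which combines Borell's inequality with a deterministic bound on Cameron--Martin shifts.

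In Section~\ref{sec:final} we use the IMS localisation formula, as G\"artner and K\"onig \cite{GK00} do for smooth potentials, and Aronson's weighted energy estimate \cite{Ar67}. Time-dependent weights also absorb the growth of the noise in \cite{HL15}. Our contribution is the reduction of the whole theorem to Proposition~\ref{prop:good}.

\subsection{Outline}

Sections~\ref{sec:good}, \ref{sec:tail} and \ref{sec:harnack} contain the proofs of Propositions~\ref{prop:good}, \ref{prop:tail} and \ref{prop:harnack}, respectively. Section~\ref{sec:final} combines the last two into Theorem~\ref{thm:point}.

\subsection{Notation and classical inequalities}

We write $B(x,r)$ for the open disc, $\|\cdot\|_p$ for the $L^p$ norm, and $\jb k=(1+|k|^2)^{1/2}$. The spaces $H^s$ and $C^\alpha$ are the Sobolev and H\"older spaces on $\R^2$, with $\|\cdot\|_{H^0}=\|\cdot\|_2$. Constants $C$ may change from line to line. They depend only on $\psi$ and on the $O(1)$ term in $c_\eps$.

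We realise $\xi$ as the canonical variable on $(\cS'(\R^2),P)$, so that $V$ is defined for every $\xi$. Replacing $\xi$ by $\xi+h$, with $h\in L^2$, replaces $V$ by $V+h_\eps$. Here $h_\eps=\psi_\eps*h$ is smooth and $\|h_\eps\|_2\le\|h\|_2$. Lower bounds on probabilities are understood for the inner probability.

Let $A\subset\cS'(\R^2)$ be a Borel set with $P(A)\ge\frac12$. Borell's inequality (\cite{Bo75}, see also \cite[Section~4.3]{Bog98}) gives
\begin{equation}\label{eq:borell}
P\big(A+\{h:\|h\|_2\le\rho\}\big)\ge1-e^{-\rho^2/2},\qquad\rho>0 .
\end{equation}
For $h\in L^2$ we have $P(\langle\xi,h\rangle>\|h\|_2)<\frac14$, so the Cameron--Martin formula gives
\begin{equation}\label{eq:CM}
P(A+h)=E\Big[\mathbf 1_A\,e^{-\langle\xi,h\rangle-\frac12\|h\|_2^2}\Big]\ge\tfrac14\,e^{-\|h\|_2-\frac12\|h\|_2^2}.
\end{equation}

Finally we need Moser's parabolic Harnack inequality \cite{Mo64} with a weight in front of the time derivative. This version is contained in \cite{CS85}. It is also a special case of the theorem of Grigor'yan and Saloff-Coste \cite[Chapter~5]{Sa02}.

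\begin{theorem}\label{thm:moser}
There is a universal $C_0>1$ with the following property. If $a$ is smooth on $B(0,2)$ with $\frac14\le a\le4$, and $v$ is a positive smooth solution of $a\,\partial_tv=\dv(a\nabla v)$ on $(0,4)\times B(0,2)$, then $v(2,0)\le C_0\,v(3,y)$ for all $|y|\le1$.
\end{theorem}

\section{Positive solutions on small discs: Proof of Proposition~\ref{prop:good}}\label{sec:good}

We first solve a deterministic equation with small coefficients. Then we check that the rescaled noise produces such coefficients.

\subsection{The deterministic equation}

The only product estimate we need is
\begin{equation}\label{eq:prod}
\|bf\|_{H^s}\le C_{s,\alpha}\|b\|_{C^\alpha}\|f\|_{H^s},\qquad0<|s|<\alpha<1 .
\end{equation}
For $s>0$ this follows from the equivalence $\|f\|_{H^s}^2\asymp\|f\|_2^2+\iint|f(x)-f(y)|^2|x-y|^{-2-2s}\dd x\dd y$ and the bound
\[
|(bf)(x)-(bf)(y)|\le\|b\|_\infty|f(x)-f(y)|+2\|b\|_{C^\alpha}\,(1\wedge|x-y|^\alpha)\,|f(y)| .
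\]
For $s<0$ it follows by duality.

\begin{lemma}\label{lem:det}
For every $\gamma>1$ there is a $\theta\in(0,1]$ with the following property. If $b,q\in C_c^\infty(B(0,2))$ and $\|b\|_{C^{3/4}}+\|q\|_{H^{-1/3}}\le2\theta$, then there is a smooth $v$ on $B(0,1)$ with
\[
\tfrac12\Delta v+\nabla b\cdot\nabla v+qv=0\qquad\text{and}\qquad\gamma^{-1}\le e^bv\le\gamma .
\]
\end{lemma}

\begin{proof}
Put $Mw=\nabla b\cdot\nabla w+qw=\dv(b\nabla w)-b\Delta w+qw$. By \eqref{eq:prod} and the embedding $H^{5/3}\subset C^{2/3}$,
\[
\|Mw\|_{H^{-1/3}}\le C\|b\|_{C^{3/4}}\big(\|\nabla w\|_{H^{2/3}}+\|\Delta w\|_{H^{-1/3}}\big)+C\|w\|_{C^{2/3}}\|q\|_{H^{-1/3}}\le C\theta\|w\|_{H^{5/3}} .
\]
Let $\Gamma$ be the product of $-\frac1\pi\log|x|$ and a smooth cutoff that equals $1$ on $B(0,3)$. Then $\Gamma\in L^1$, and $-\frac12\Delta\Gamma-\delta_0$ is a test function that vanishes on $B(0,3)$. Hence $|\hat\Gamma(k)|\le C\jb k^{-2}$, so convolution with $\Gamma$ is bounded from $H^{-1/3}$ to $H^{5/3}$. Moreover, $-\frac12\Delta(\Gamma*f)=f$ on $B(0,1)$ whenever $f$ is supported in $B(0,2)$.

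For small $\theta$ the map $w\mapsto\Gamma*(Mw+q)$ is therefore a contraction of $H^{5/3}$. Its fixed point satisfies $\|w\|_\infty\le C\|w\|_{H^{5/3}}\le C\theta$. The function $v=1+w$ solves the equation on $B(0,1)$, and it is smooth there by elliptic regularity. Since $|e^bv-1|\le C\theta$, it remains to take $\theta$ small.
\end{proof}

\subsection{The rescaled noise}

Let $r,\eps\in(0,1]$ and define
\[
Y=(1-\tfrac12\Delta)^{-1}\big[r\,\xi_\eps(r\,\cdot)\big],\qquad m=\tfrac12E|\nabla Y(0)|^2,\qquad W=\tfrac12|\nabla Y|^2-m .
\]
Fix $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1)$.

\begin{lemma}\label{lem:noise}
Uniformly in $r,\eps\in(0,1]$,
\[
E\|\zeta Y\|_{C^{3/4}}\le C,\qquad E\|\zeta W\|_{H^{-1/3}}^2\le C,\qquad|m-c_\eps|\le C+\log\tfrac1r .
\]
\end{lemma}

\begin{proof}
The field $r\xi_\eps(r\,\cdot)$ has the law of $\psi_{\eps/r}*\xi$. So $Y$ is a smooth stationary Gaussian field with
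\[
E[Y(x)Y(0)]=\int e^{ik\cdot x}\sigma(k)\dd k,\qquad\sigma(k)=\frac{|\hat\psi(\eps k/r)|^2}{(2\pi)^2(1+\frac12|k|^2)^2}\le C\jb k^{-4}.
\]
Thus $EY(0)^2\le C$ and $E|Y(x)-Y(y)|^2\le C|x-y|^{7/4}$. As $Y$ is Gaussian, Kolmogorov's criterion gives the first bound.

By Wick's formula,
\[
E[W(x)W(0)]=\tfrac12\iint e^{i(k+l)\cdot x}(k\cdot l)^2\sigma(k)\sigma(l)\dd k\dd l .
\]
Peetre's inequality gives $\int\jb n^{-2/3}|\hat\zeta(n-j)|^2\dd n\le C\jb j^{-2/3}$ for all $j\in\R^2$. Therefore
\[
E\|\zeta W\|_{H^{-1/3}}^2\le C\iint\jb{k+l}^{-2/3}\jb k^{-2}\jb l^{-2}\dd k\dd l .
\]
This is finite by Young's inequality, because $\jb\cdot^{-2/3}\in L^4$, $\jb\cdot^{-2}\in L^{8/7}$ and $\frac14+\frac78+\frac78=2$.

Finally, split the integral $m=\frac12\int|k|^2\sigma(k)\dd k$ at $|k|=1\vee\frac r\eps$. Since $\hat\psi$ is a Schwartz function with $\hat\psi(0)=1$, we get $m=\frac1\pi\log(1\vee\frac r\eps)+O(1)$. This gives the third bound.
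\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
By stationarity we may take $z=0$. By scaling, $B(0,r)$ is $\gamma$-good if the operator $\frac12\Delta+\tilde V$, where
\[
\tilde V=r^2V(r\,\cdot)=rY-\tfrac r2\Delta Y-r^2c_\eps ,
\]
annihilates a smooth function on $B(0,1)$ with values in $[\gamma^{-1},\gamma]$. Put
\[
b=r\zeta Y,\qquad q=\zeta\,\big(rY+r^2W+r^2(m-c_\eps)\big).
\]
On $B(0,1)$ we have $\frac12\Delta b+\frac12|\nabla b|^2+\tilde V=q$, and hence
\begin{equation}\label{eq:exp}
(\tfrac12\Delta+\tilde V)(e^bv)=e^b\big(\tfrac12\Delta v+\nabla b\cdot\nabla v+qv\big).
\end{equation}
Lemma~\ref{lem:noise} gives $E\big[\|b\|_{C^{3/4}}+\|q\|_{H^{-1/3}}\big]\le Cr$. Let $\theta$ be as in Lemma~\ref{lem:det}. By Markov's inequality there is an $r_0$ such that, for $r\le r_0$, the set
\[
A=\big\{\xi:\|b\|_{C^{3/4}}+\|q\|_{H^{-1/3}}\le\theta\big\}
\]
has probability at least $\frac12$.

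Now let $\xi\in A$ and $\|h\|_2\le\theta/r$. The rescaled potential of $\xi+h$ is $\tilde V+r^2h_\eps(r\,\cdot)$. It satisfies \eqref{eq:exp} with the same $b$ and with $q+\zeta r^2h_\eps(r\,\cdot)$ in place of $q$. The added term has $L^2$ norm, and hence $H^{-1/3}$ norm, at most $r\|h\|_2\le\theta$. By Lemma~\ref{lem:det}, the disc $B(0,r)$ is $\gamma$-good for $\xi+h$. Borell's inequality \eqref{eq:borell} now gives the claim with $c=\theta^2/2$.
\end{proof}

\section{Tails of the local eigenvalue: Proof of Proposition~\ref{prop:tail}}\label{sec:tail}

By stationarity we may take $B=B(0,r)$. By Proposition~\ref{prop:good} we can fix $r$ such that, for every $\eps$, the disc $B$ is $\gamma$-good on a Borel set $A$ with $P(A)\ge\frac12$.

Let $\xi\in A$, with corresponding solution $\varphi$, and let $h\in L^2$. Write $\cE_h$ for the quadratic form of the shifted noise $\xi+h$. For $g\in C_c^\infty(B)$ we have $|\nabla(\varphi g)|^2=\varphi^2|\nabla g|^2+\nabla(\varphi g^2)\cdot\nabla\varphi$. Integrating by parts and using $\frac12\Delta\varphi=-V\varphi$, we find
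\begin{equation}\label{eq:ground}
\cE_h(\varphi g)=\int h_\eps\,\varphi^2g^2-\tfrac12\int\varphi^2|\nabla g|^2 .
\end{equation}

\subsection{Upper bound}

Let $f\in C_c^\infty(B)$ with $\|f\|_2=1$. Put $g=f/\varphi$ and $D=\|\varphi\nabla g\|_2$. By \eqref{eq:lady},
\[
\|f\|_4^2\le\gamma^2\sqrt\kappa\,\|\nabla g\|_2\|g\|_2\le\gamma^4\sqrt\kappa\,D .
\]
So \eqref{eq:ground} and the Cauchy--Schwarz inequality give
\[
\cE_h(f)\le\gamma^4\sqrt\kappa\,\|h\|_2\,D-\tfrac12D^2\le\tfrac12\gamma^8\kappa\|h\|_2^2 .
\]
Thus $\lambda(B)\le\frac12\gamma^8\kappa\rho^2$ on $A+\{h:\|h\|_2\le\rho\}$. Part (a) follows from \eqref{eq:borell} with $\frac12\rho^2=\gamma^{-8}\ell/\kappa$.

\subsection{Lower bound}

Define $\rho$ by $\frac12\rho^2=\gamma^{11}\ell/\kappa$, and put $D=\gamma^{-5}\sqrt\kappa\,\rho$. The dilations $g\mapsto sg(s\,\cdot)$ preserve both $\|g\|_2$ and $\|g\|_4^2/\|\nabla g\|_2$. For large $\ell$ we can therefore dilate a near-optimiser of \eqref{eq:lady} to obtain a deterministic $g\in C_c^\infty(B)$ with
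\[
\|g\|_2=1,\qquad\|\nabla g\|_2=D,\qquad\|g\|_4^2\ge\gamma^{-1}\sqrt\kappa\,D .
\]
Take $h=\rho\,g^2/\|g\|_4^2$. Then $\|h\|_2=\rho$ and $h_\eps\ge0$, so \eqref{eq:ground} gives
\[
\cE_h(\varphi g)\ge\gamma^{-2}\int h_\eps\,g^2-\tfrac12\gamma^2D^2 .
\]
The right-hand side is deterministic. As $\eps\downarrow0$ it converges to
\[
\gamma^{-2}\rho\|g\|_4^2-\tfrac12\gamma^2D^2\ge\gamma^{-3}\sqrt\kappa\,\rho D-\tfrac12\gamma^2D^2=\tfrac12\gamma^{-8}\kappa\rho^2=\gamma^3\ell .
\]
Since $\|\varphi g\|_2^2\le\gamma^2$, we have $\lambda(B)>\ell$ on $A+h$ for all $\eps\le\eps_0(\gamma,\ell)$. By \eqref{eq:CM},
\[
P(\lambda(B)>\ell)\ge\tfrac14\exp\big(-\rho-\gamma^{11}\ell/\kappa\big).
\]
As $\rho=O(\sqrt\ell)$, this proves (b).\qed

\section{Chaining good discs: Proof of Proposition~\ref{prop:harnack}}\label{sec:harnack}

Let $c$ be the constant of Proposition~\ref{prop:good} for $\gamma=2$. For $L\in\{T,2T,4T,\dots\}$ put $r_L=(c/(4\log L))^{1/2}$, which is at most $r_0$ if $T$ is large. Consider the discs $B(z,r_L)$ with $z\in\frac12r_L\Z^2$ and $|z|\le L+1$. There are at most $CL^2\log L$ of them, and each is $2$-good with probability at least $1-L^{-4}$. So with probability at least $1-C/T$ all these discs are $2$-good, for all these $L$. We work on this event. Since subdiscs of good discs are good, $B(x,2\rho)$ is then $2$-good whenever $|x|\le L$ and $\rho\le r_L/4$.

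Take such $x$ and $\rho$, with corresponding solution $\varphi$, and let $s\ge1$. Then $w/\varphi$ solves \eqref{eq:conj} in $B(x,2\rho)$. Hence Theorem~\ref{thm:moser} applies to
\[
v(t,y)=(w/\varphi)\big(s+2\rho^2(t-2),\,x+\rho y\big),\qquad a(y)=\varphi(x+\rho y)^2 ,
\]
and it gives
\begin{equation}\label{eq:step}
w(s,x)\le4C_0\,w(s+2\rho^2,x')\qquad\text{for }|x'-x|\le\rho .
\end{equation}

Now let $x,y\in\R^2$ and $s,\tau\ge1$. Let $L$ be the smallest number $2^jT$ that is at least $T+|x|+|y|$. Put
\[
n=\Big\lceil\frac{2|x-y|^2}\tau+\frac{8\tau}{r_L^2}\Big\rceil,\qquad\rho=\sqrt{\frac\tau{2n}} .
\]
Then $\rho\le r_L/4$ and $|x-y|/n\le\rho$. Applying \eqref{eq:step} in $n$ equal steps along the segment from $x$ to $y$ gives $w(s,x)\le(4C_0)^n\,w(s+\tau,y)$. Since $n\le2|x-y|^2/\tau+C\tau\log(T+|x|+|y|)$, this is \eqref{eq:harnack}.\qed

\section{Bounds on the solution: Proof of Theorem~\ref{thm:point}}\label{sec:final}

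Fix $\gamma\in(1,\frac32]$ and $\delta\in(0,\frac14]$, and let $r$ be as in Proposition~\ref{prop:tail}. Constants $K$ may depend on $\gamma$ and $\delta$, whereas constants $C$ do not.

\begin{lemma}\label{lem:event}
For all sufficiently large $T$ and all $\eps\le\eps_0(\gamma,T)$, there is an event $\Omega_{T,\eps}$ of probability at least $1-KT^{2-2\gamma}$ on which \eqref{eq:harnack} holds and
\begin{align}
\lambda(B(z,r))&\le\gamma^9\chi\log(T+|z|)&&\text{for all }z\in r\Z^2,\label{eq:all}\\
\lambda(B(z,r))&>\gamma^{-13}\chi\log T&&\text{for some }z\text{ with }|z|\le T.\label{eq:some}
\end{align}
\end{lemma}

\begin{proof}
Recall that $\chi=2\kappa$. By Proposition~\ref{prop:tail}(a), the probability that \eqref{eq:all} fails is at most $\sum_{z\in r\Z^2}(T+|z|)^{-2\gamma}\le KT^{2-2\gamma}$. The eigenvalue $\lambda(B(z,r))$ depends only on the noise in $B(z,2)$, so these eigenvalues are independent for $z\in4\Z^2$. By Proposition~\ref{prop:tail}(b), each exceeds $\gamma^{-13}\chi\log T$ with probability at least $T^{-2/\gamma}$. So \eqref{eq:some} fails with probability at most $\exp(-T^{2-2/\gamma}/C)$. By Proposition~\ref{prop:harnack}, \eqref{eq:harnack} fails with probability at most $C/T\le CT^{2-2\gamma}$.
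\end{proof}

In the next two subsections we work on $\Omega_{T,\eps}$ and take $t\in[T,2T]$ and $x\in\R^2$. Because $p$ is symmetric, \eqref{eq:harnack} can be applied in each of its space variables. This reduces both bounds to $L^2$ estimates.

\subsection{Upper bound}

Choose $\zeta_0\in C_c^\infty(B(0,r))$ such that the translates $\zeta_z=\zeta_0(\cdot-z)$, $z\in r\Z^2$, satisfy $\sum_z\zeta_z^2=1$. Then $\sum_z\zeta_z\nabla\zeta_z=0$, which gives
\[
\cE(f)=\sum_z\cE(\zeta_zf)+\tfrac12\int\sum_z|\nabla\zeta_z|^2f^2 .
\]
For $y\in B(z,r)$ we have $\log(T+|z|)\le\log T+(1+|y|)/T$. So \eqref{eq:all} yields, for all compactly supported $f\in H^1$,
\begin{equation}\label{eq:form}
\cE(f)\le\int\Big(\gamma^9\chi\log T+K+K\frac{|y|}T\Big)f(y)^2\dd y .
\end{equation}

Let $w(s,\cdot)=\int\psi(y)\,p_s(y,\cdot)\dd y$. Let $w_R$ be the solution of \eqref{eq:heat} in $B(0,R)$, $R>1$, with initial condition $\psi$ and zero boundary values, so that $w_R\uparrow w$ as $R\to\infty$. Put
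\[
\omega(s,y)=\frac{|y|^2}{4(T+s)},\qquad F=e^\omega w_R .
\]
Integration by parts gives
\[
\frac12\frac{\mathrm d}{\mathrm ds}\|F\|_2^2=\cE(F)+\int\big(\partial_s\omega+\tfrac12|\nabla\omega|^2\big)F^2=\cE(F)-\int\frac{|y|^2}{8(T+s)^2}\,F^2 .
\]
For $s\le3T$, the function $K|y|/T-|y|^2/(8(T+s)^2)$ is bounded above by $32K^2$. By \eqref{eq:form}, Gronwall's lemma and monotone convergence,
\begin{equation}\label{eq:energy}
\big\|e^{\omega(s,\cdot)}w(s,\cdot)\big\|_2\le C\exp\big(s(\gamma^9\chi\log T+K)\big),\qquad s\le3T .
\end{equation}

Two applications of \eqref{eq:harnack} with $\tau=1$ give
\[
p_t(0,x)\le(T+|x|)^C\,p_{t+2}(y,x')\qquad\text{for }|y|\le1,\ |x'-x|\le1 .
\]
Average this over $y$ with density $\psi$, and uniformly over $x'\in B(x,1)$. For such $x'$ we have $\omega(t+2,x')\ge|x|^2/(32T)-1$. The Cauchy--Schwarz inequality and \eqref{eq:energy} therefore give
\[
p_t(0,x)\le C(T+|x|)^C\exp\Big((t+2)(\gamma^9\chi\log T+K)-\frac{|x|^2}{32\,T}\Big).
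\]
Since $C\log(T+|x|)\le C\log T+C|x|/T\le Kt+|x|^2/(64T)$ and $T\le t$, we conclude that
\begin{equation}\label{eq:upper}
\log p_t(0,x)\le\gamma^9\chi\,t\log t+Kt-\frac{|x|^2}{64\,t}.
\end{equation}

\subsection{Lower bound}

Let $B$ be the disc given by \eqref{eq:some}, and let $e_1\ge0$ be its principal Dirichlet eigenfunction with $\|e_1\|_2=1$. Then $\|e_1\|_1^2\le|B|\le\pi$. Put $\tau=\delta T$ and $s=t-2\tau\ge(1-2\delta)t$. Both $s$ and $\tau$ are at least $1$ for large $T$. Since $p_s$ dominates the Dirichlet heat kernel of $B$,
\[
e^{s\lambda(B)}\le\iint e_1(y)\,p_s(y,y')\,e_1(y')\dd y\dd y'\le\pi\max_{y,y'\in\overline B}p_s(y,y').
\]
Let the maximum be attained at $(y,y')$, and note that $|y|,|y'|\le2T$. Apply \eqref{eq:harnack} once to move $y$ to $0$ and once to move $y'$ to $x$. This gives
\[
\log p_t(0,x)\ge s\lambda(B)-\log\pi-C\,\frac{T^2+|x|^2}{\delta T}-C\delta T\log(3T+|x|).
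\]
We have $T\log(3T+|x|)\le T\log T+2T+|x|\le T\log T+3T+|x|^2/T$. Using \eqref{eq:some} and $t/2\le T\le t$, we obtain
\begin{equation}\label{eq:lower}
\log p_t(0,x)\ge\big((1-2\delta)\gamma^{-13}\chi-C\delta\big)\,t\log t-Kt-K\frac{|x|^2}t .
\end{equation}

\subsection{Removing the mollification}

Given $\eta>0$, choose $\gamma$ close to $1$ and $\delta$ close to $0$, so that the coefficients of $t\log t$ in \eqref{eq:upper} and \eqref{eq:lower} are within $\eta/2$ of $\chi$. Then, for large $T$ and $\eps\le\eps_0(\gamma,T)$, the function $u_\eps$ satisfies \eqref{eq:point} on $\Omega_{T,\eps}$ for all $t\in[T,2T]$ and $x\in\R^2$.

Choose $\eps_k\downarrow0$ along which \eqref{eq:conv} holds almost surely for all rational $t>0$ and all $f=\psi_{1/n}(\cdot-x)$ with $n\in\N$ and $x\in\Q^2$. By Fatou's lemma, the event $\Omega_T=\limsup_k\Omega_{T,\eps_k}$ has probability at least $1-KT^{2-2\gamma}$. On $\Omega_T$, exponentiate the bounds for $u_{\eps_k}$, integrate them against these $f$, and pass to the limit along those $k$ for which $\Omega_{T,\eps_k}$ occurs. As $u$ is continuous, it satisfies \eqref{eq:point} for all $t\in[T,2T]$ and $x\in\R^2$, almost surely on $\Omega_T$.

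By the Borel--Cantelli lemma, almost surely $\Omega_{2^j}$ occurs for all large $j$. This proves Theorem~\ref{thm:point}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
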